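\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\DD}{\mathbb D^{2,\kappa}_H}
\newcommand{\HH}{\mathbb H^{2,\kappa}_H}
\newcommand{\LL}{\mathcal L^{2,\kappa}_H}
\newcommand{\ah}{\widehat a}
\newcommand{\Fh}{\widehat F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\title{A Short Proof of Wellposedness for Second Order\\ BSDEs under a Monotonicity Condition}
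\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Possama\"{\i} \cite{pos} proved existence and uniqueness for second order backward stochastic differential equations whose generator is Lipschitz in $z$, and monotone and uniformly continuous in $y$. We deduce this theorem from the Lipschitz theory of Soner, Touzi and Zhang \cite{stz} by two applications of It\^o's formula. The first bounds the distance between approximate solutions by a constant. The second, applied to a shifted square, gives both the convergence of the martingale parts and the minimum condition. No a priori estimate in terms of the data and no convergence theorem for non-linear expectations is needed. The moment conditions of order $2+\epsilon$ in \cite{pos} turn out to be unnecessary.
\end{abstract}

\section{Introduction}

The theory of backward stochastic differential equations (BSDEs) goes back to Bismut \cite{bis} for linear equations and to Pardoux and Peng \cite{pp} for Lipschitz generators. The Lipschitz condition was later weakened in several directions. Lepeltier and San Martin \cite{lsm} constructed solutions for continuous generators of linear growth, and Pardoux \cite{pard} obtained wellposedness under a monotonicity condition in $y$.

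Second order BSDEs (2BSDEs) were introduced by Cheridito, Soner, Touzi and Victoir \cite{cstv} as a probabilistic counterpart of fully non-linear PDEs. In the formulation of Soner, Touzi and Zhang \cite{stz}, one asks that
$$Y_t=\xi+\int_t^T\Fh_s(Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s+K_T-K_t$$
hold under every measure of a non-dominated family, with a non-decreasing process $K$ subject to a minimum condition. The Lipschitz case is solved in \cite{stz}. Possama\"{\i} \cite{pos} extended this result to generators which are only monotone and uniformly continuous in $y$.

The obstacle to such an extension is that the norms contain a supremum over measures, so that dominated convergence is not available. The proof in \cite{pos} approximates the generator by inf-convolution and represents the approximate solutions by classical BSDEs. It then combines the monotone convergence theorem of Denis, Hu and Peng \cite{dhp}, a non-linear Doob inequality, and a priori estimates of orders $2$ and $2+\epsilon$. Popier and Zhou \cite{pz} allow polynomial growth in $y$ by a construction based on reflected BSDEs, with stronger integrability and a different minimum condition. In the neighbouring theory of $G$-BSDEs, Wang and Zheng \cite{wz} treat generators which are Lipschitz in $y$ and uniformly continuous in $z$, and Li and Zhang \cite{lz} treat monotone generators by Yosida approximation. Both works assume moments of order greater than $2$ and rest on a priori estimates for the approximating triples $(Y^n,Z^n,K^n)$.

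The purpose of this note is to prove the theorem of \cite{pos} in a shorter way. We interpolate the generator linearly in $y$, which makes it Lipschitz at the price of a uniformly small error. Linearization shows that any two of the resulting solutions differ by at most a small constant $\eta$. The process $Y-Y'+2\eta$ then takes its values in $[\eta,3\eta]$, and It\^o's formula for its square gives
\begin{equation}\label{intro}
\E_t\left[\int_t^T|\ah_s^{1/2}(Z_s-Z'_s)|^2ds+4\eta\,(K'_T-K'_t)\right]\le C_0\eta^2+12\eta\,\E_t[K_T-K_t].
\end{equation}
This one inequality bounds the processes $K^n$, shows that $(Z^n)$ is a Cauchy sequence, and transfers the minimum condition to the limit.

Several of the ideas are borrowed. Uniform Lipschitz approximation of the generator is already present in \cite{pos}. Turning it into a deterministic bound on $Y-Y'$ is the method of Wang and Zheng \cite{wz}, whose work is the closest to ours. The linearization and the H\"older inequality in Proposition \ref{prop.Y}, together with the pasting argument that precedes it, come from the uniqueness proof in \cite{stz}. Shifting a bounded process before applying It\^o's formula is a familiar device for quadratic BSDEs, see for instance Morlais \cite{mor}. What we add is its use for the difference of two supersolutions, with a shift of the size of their distance. The resulting inequality \eqref{intro} replaces the a priori estimates and the limiting argument for the minimum condition.

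Section \ref{sec.prel} states the theorem and proves uniqueness. Section \ref{sec.ex} proves existence.

\section{Preliminaries}\label{sec.prel}

We work in the framework of \cite{pos,stz}. The space $\Omega$ consists of the continuous paths $\omega:[0,T]\to\R^d$ with $\omega_0=0$ and carries the uniform norm. We write $B$ for the canonical process, $\P_0$ for the Wiener measure, $\mathbb F=(\Fc_t)$ for the canonical filtration and $\mathbb F^+=(\Fc_t^+)$ for its right limit.

\subsection{The local martingale measures}

Let $\ah$ be the density of $\langle B\rangle$, defined pathwise as in \cite{kar}. Fix matrices $\underline a\le\overline a$ in the set $\mathbb S_d^{>0}$ of positive definite matrices. The class $\widetilde\Pc_S$ consists of the laws under $\P_0$ of the processes $\int_0^\cdot\alpha_s^{1/2}dB_s$, where $\alpha$ is progressively measurable and $\underline a\le\alpha\le\overline a$.

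Under each $\P\in\widetilde\Pc_S$, the process $W:=\int_0^\cdot\ah_s^{-1/2}dB_s$ is a Brownian motion. Moreover the Blumenthal zero-one law holds, so that $\E^\P_t:=\E^\P[\,\cdot\,|\Fc_t]=\E^\P[\,\cdot\,|\Fc_t^+]$; see \cite[Section 2.1]{stz}. Stochastic calculus under $\P$ refers to the augmented filtration.

\subsection{The non-linear generator}

Given a real function $H_t(\omega,y,z,\gamma)$, where $\gamma$ ranges over a set $D_H\subset\R^{d\times d}$ containing $0$, the generator is
$$F_t(\omega,y,z,a):=\sup_{\gamma\in D_H}\left\{\tfrac12{\rm Tr}(a\gamma)-H_t(\omega,y,z,\gamma)\right\},\qquad a\in\mathbb S_d^{>0}.$$
We put $\Fh_t(y,z):=F_t(y,z,\ah_t)$ and $\Fh^0_t:=\Fh_t(0,0)$. As in \cite{pos,stz}, these processes are understood to be progressively measurable. For a fixed $\kappa\in(1,2]$, the relevant measures are
$$\Pc=\Pc_H^\kappa:=\left\{\P\in\widetilde\Pc_S:\ \E^\P\left[\Big(\int_0^T|\Fh^0_t|^\kappa dt\Big)^{2/\kappa}\right]<\infty\right\}.$$
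A statement holds quasi-surely (q.s.) if it holds $\P$-a.s.\ for each $\P\in\Pc$.

\begin{Assumption}\label{ass.F}
{\rm(i)} The set $D_{F_t}:=\{a:F_t(\omega,y,z,a)<\infty\}$ does not depend on $(\omega,y,z)$. Moreover there are constants $L,\mu>0$ such that, for $a\in D_{F_t}$:
\begin{itemize}
\item[\rm(ii)] $F$ is $\mathbb F$-progressively measurable for fixed $(y,z,a)$;
\item[\rm(iii)] $|F_t(\omega,y,z,a)-F_t(\omega,y,z',a)|\le L|a^{1/2}(z-z')|$;
\item[\rm(iv)] $F$ is uniformly continuous in $\omega$;
\item[\rm(v)] $F$ is uniformly continuous in $y$, uniformly in $(t,\omega,z,a)$;
\item[\rm(vi)] $(y-y')\big(F_t(\omega,y,z,a)-F_t(\omega,y',z,a)\big)\le\mu|y-y'|^2$.
\end{itemize}
\end{Assumption}

Let $\rho(r)$ be the supremum of $|F_t(\omega,y,z,a)-F_t(\omega,y',z,a)|$ over $|y-y'|\le r$ and all the other variables. The function $\rho$ is non-decreasing and subadditive, and $\rho(0+)=0$ by (v). Hence it is finite, and $\rho(r)\le\rho(1)(1+r)$. In particular the linear growth in $y$ assumed in \cite{pos} is automatic.

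\subsection{The spaces and norms}

The space $\DD$ consists of the real $\mathbb F^+$-progressively measurable processes $Y$ with q.s.\ c\`adl\`ag paths, and $\HH$ of the $\R^d$-valued $\mathbb F^+$-progressively measurable processes $Z$, for which respectively
$$\|Y\|_{\DD}^2:=\sup_{\P\in\Pc}\E^\P\Big[\sup_{t\le T}|Y_t|^2\Big]<\infty,\qquad
\|Z\|_{\HH}^2:=\sup_{\P\in\Pc}\E^\P\Big[\int_0^T|\ah_t^{1/2}Z_t|^2dt\Big]<\infty.$$
Put $\Pc(t^+,\P):=\{\Q\in\Pc:\Q=\P\text{ on }\Fc_t^+\}$. For an $\Fc_T$-measurable $X\ge0$, let
$$\Phi(X):=\sup_{\P\in\Pc}\E^\P\left[\esup_{0\le t\le T}\Big(\esup_{\Q\in\Pc(t^+,\P)}\E_t^\Q[X]\Big)^{2/\kappa}\right],$$
the essential suprema being taken under $\P$. The space $\LL$ is the closure of the bounded uniformly continuous functions on $\Omega$ for the norm $\xi\mapsto\Phi(|\xi|^\kappa)^{1/2}$.

\begin{Assumption}\label{ass.int}
The set $\Pc$ is not empty, and $\Phi\big(\int_0^T|\Fh_s^0|^\kappa ds\big)<\infty$.
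\end{Assumption}

Taking $t=T$ in the definition of $\Phi$ and using H\"older's inequality, we get
\begin{equation}\label{F0}
\sup_{\P\in\Pc}\E^\P\Big[\Big(\int_0^T|\Fh^0_s|\,ds\Big)^2\Big]<\infty.
\end{equation}

\subsection{Formulation}

Fix a terminal condition $\xi\in\LL$.

\begin{Definition}
A pair $(Y,Z)\in\DD\times\HH$ is a \emph{supersolution} of the 2BSDE with generator $F$ if $Y_T=\xi$ q.s.\ and, for each $\P\in\Pc$, the process
\begin{equation}\label{K}
K^\P_t:=Y_0-Y_t-\int_0^t\Fh_s(Y_s,Z_s)\,ds+\int_0^tZ_s\,dB_s
\end{equation}
is $\P$-a.s.\ non-decreasing. It is a \emph{solution} if it also satisfies the minimum condition
\begin{equation}\label{min}
\einf_{\Q\in\Pc(t^+,\P)}\E^\Q_t\big[K_T^\Q-K_t^\Q\big]=0\quad\P\text{-a.s.},\qquad t\in[0,T],\ \P\in\Pc.
\end{equation}
\end{Definition}

Since $K_t^\Q=K_t^\P$ $\P$-a.s.\ for $\Q\in\Pc(t^+,\P)$, this is the notion of solution in \cite{pos,stz}. We omit the measure from the notation $K^\P$ when it is clear.

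We use two results of \cite{stz}. The first is the Lipschitz theorem \cite[Theorem 4.6]{stz}, which is also the starting point of \cite{pos}. We quote it with the conventions of \cite[Section 2.4]{pos} for the horizon, the sign of the generator and the class of measures.

\begin{Theorem}[Soner, Touzi, Zhang]\label{th.stz}
Suppose that a generator satisfies Assumption \ref{ass.F}{\rm(i)--(iv)} and Assumption \ref{ass.int}, and is Lipschitz in $y$ uniformly in the other variables. Then, for every $\xi\in\LL$, the corresponding 2BSDE has a unique solution in $\DD\times\HH$.
\end{Theorem}

The second is the stability of $\Pc$ under pasting \cite[proof of Theorem 4.3, step (iii)]{stz}:
\begin{equation}\label{paste}
\Q_1,\Q_2\in\Pc(t^+,\P),\ A\in\Fc_t\quad\Longrightarrow\quad\Q_1(\,\cdot\cap A)+\Q_2(\,\cdot\cap A^c)\in\Pc(t^+,\P).
\end{equation}
The pasted measure clearly inherits the bounds $\underline a\le\ah\le\overline a$.

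We can now state the main result.

\begin{Theorem}\label{th.main}
Let Assumptions \ref{ass.F} and \ref{ass.int} hold. For every $\xi\in\LL$, the 2BSDE with generator $F$ has a unique solution $(Y,Z)\in\DD\times\HH$.
\end{Theorem}

\begin{Remark}
The main theorem of \cite{pos} has the same conclusion. It assumes in addition that $F$ is continuous in $a$ and that $\sup_{\P\in\Pc}\E^\P\big[|\xi|^{2+\epsilon}+\int_0^T|\Fh^0_t|^{2+\epsilon}dt\big]<\infty$ for some $\epsilon>0$.
\end{Remark}

\subsection{Approximation and uniqueness of the solution}

For $n\ge1$, let $F^n$ be the piecewise linear interpolation of $F$ in $y$ with step $1/n$:
$$F^n_t\big(\tfrac{j+\theta}n,z,a\big):=(1-\theta)F_t\big(\tfrac jn,z,a\big)+\theta F_t\big(\tfrac{j+1}n,z,a\big),\qquad j\in\mathbb Z,\ \theta\in[0,1),\ a\in D_{F_t}.$$
Outside $D_{F_t}$ we set $F^n:=+\infty$. We also write $F^\infty:=F$.

\begin{Lemma}\label{lem.approx}
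The function $F^n$ satisfies Assumption \ref{ass.F} with the same $L$ and $\mu$, and is uniformly Lipschitz in $y$. Moreover $F^n=F$ at $y=0$, and $|F^n-F|\le\rho(1/n)$ on $D_{F_t}$.
\end{Lemma}

\begin{proof}
Properties (i)--(iv) and the error bound hold because $F^n$ is a convex combination of two values of $F$, with weights depending on $y$ only. Each slope of $F^n$ in $y$ is a difference quotient of $F$, and so lies in $[-n\rho(1/n),\mu]$. This gives the Lipschitz property, (v) and (vi). Finally, $0$ is a grid point.
\end{proof}

The class $\Pc$, the spaces and Assumption \ref{ass.int} depend on the generator only through $\Fh^0$, so they are the same for $F^n$ as for $F$. Theorem \ref{th.stz} therefore provides a solution $(Y^n,Z^n)$ with generator $F^n$. We denote its non-decreasing processes by $K^{n,\P}$.

\begin{Remark}
The function $H$ does not appear in the hypotheses of Theorem \ref{th.stz}. In any case, interpolation preserves convexity and lower semicontinuity in $a$. By the Fenchel--Moreau theorem, $F^n$ is thus again a conjugate function on $[\underline a,\overline a]$.
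\end{Remark}

For $1\le m\le\infty$ we have $|\Fh^m_t(y,z)|\le|\Fh_t^0|+\rho(1)(2+|y|)+L|\ah_t^{1/2}z|$. By \eqref{F0}, \eqref{K} and It\^o's isometry, every supersolution with generator $F^m$ thus satisfies
\begin{equation}\label{K2}
\sup_{\P\in\Pc}\E^\P\big[(K_T^\P)^2\big]<\infty.
\end{equation}
If it is a solution, then moreover
\begin{equation}\label{min2}
\inf_{\Q\in\Pc(t^+,\P)}\E^\Q\big[K_T^\Q-K_t^\Q\big]=0,\qquad t\in[0,T],\ \P\in\Pc.
\end{equation}
Indeed, $\E_t^\Q[K^\Q_T-K^\Q_t]=\E_t^\Q[N]$, where $N:=Y_t-\xi-\int_t^T\Fh^m_s(Y_s,Z_s)ds$ does not depend on $\Q$. Pasting on $A=\{\E_t^{\Q_1}[N]\le\E_t^{\Q_2}[N]\}$ as in \eqref{paste} shows that the family $(\E_t^\Q[N])_{\Q\in\Pc(t^+,\P)}$ is stable under minima. Some sequence in it therefore decreases $\P$-a.s.\ to its essential infimum, which is $0$. Taking expectations under $\P$ gives \eqref{min2}.

\begin{Proposition}\label{prop.Y}
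Let $1\le n\le m\le\infty$ with $n$ finite, and let $(Y,Z)$ be a solution with generator $F^m$. Then
$$\sup_{t\le T}|Y_t-Y^n_t|\le\eps_n:=2Te^{\mu T}\rho(1/n)\quad\text{q.s.}$$
\end{Proposition}

\begin{proof}
Put $U:=Y-Y^n$ and $V:=\ah^{1/2}(Z-Z^n)$. By Lemma \ref{lem.approx},
$$\Fh^m_s(Y_s,Z_s)-\Fh^n_s(Y^n_s,Z^n_s)=r_s+b_sU_s+\lambda_s\cdot V_s,$$
where $r:=(\Fh^m-\Fh^n)(Y,Z)$ satisfies $|r|\le2\rho(1/n)$, and $b$ and $\lambda$ are the usual difference quotients of $\Fh^n$ in $y$ and $z$. Thus $b$ is bounded, $b\le\mu$ and $|\lambda|\le L$.

Fix $t$, $\P\in\Pc$ and $\Q\in\Pc(t^+,\P)$. Under $\Q$, let $\Gamma$ solve $d\Gamma_s=\Gamma_s(b_s\,ds+\lambda_s\cdot dW_s)$ with $\Gamma_t=1$, and put $\Gamma^*:=\sup_{t\le s\le T}\Gamma_s$. The positive process $\Gamma$ is at most $e^{\mu T}$ times the stochastic exponential of $\int_t^\cdot\lambda\cdot dW$. Hence $\E_t^\Q[\Gamma_s]\le e^{\mu T}$, and Doob's inequality bounds $\E^\Q[(\Gamma^*)^3]$ in terms of $L,\mu,T$ only. It\^o's formula gives
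$$d(\Gamma_sU_s)=-\Gamma_s\,(r_s\,ds+dK_s-dK^n_s)+\Gamma_s(V_s+U_s\lambda_s)\cdot dW_s.$$
The last term is a martingale by the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities. Since $U_T=0$ and $K^n$ is non-decreasing,
$$U_t=\E_t^\Q\Big[\int_t^T\Gamma_s\,(r_s\,ds+dK_s-dK_s^n)\Big]\le\eps_n+\E_t^\Q\big[\Gamma^*(K_T-K_t)\big].$$
As $\Q=\P$ on $\Fc_t^+$, H\"older's inequality yields
$$\E^\P\big[(U_t-\eps_n)^+\big]\le\Big(\E^\Q\big[(\Gamma^*)^3\big]\ \E^\Q\big[K_T^2\big]\ \E^\Q\big[K_T-K_t\big]\Big)^{1/3}.$$
The first two factors are bounded in $\Q$, the second by \eqref{K2}. The third has infimum $0$ by \eqref{min2}. Thus $U_t\le\eps_n$ $\P$-a.s. Exchanging the roles of $K$ and $K^n$ gives $-U_t\le\eps_n$, and we conclude by right continuity.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{th.main}]
Let $(Y,Z)$ and $(Y',Z')$ be two solutions. Proposition \ref{prop.Y} with $m=\infty$ gives $|Y-Y'|\le2\eps_n$ for every $n$, so $Y=Y'$ q.s. By \eqref{K}, under each $\P\in\Pc$ the continuous martingale $\int_0^\cdot(Z_s-Z_s')\,dB_s$ then has finite variation. It vanishes, and so $Z=Z'$ in $\HH$.
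\end{proof}

\section{Proof of existence}\label{sec.ex}

\subsection{A preliminary estimate}

The next lemma concerns one measure at a time, and uses neither monotonicity nor the minimum condition.

\begin{Lemma}\label{lem.key}
Let $(Y,Z)$ and $(Y',Z')$ be supersolutions with generators $F^n$ and $F^m$, where $1\le n,m\le\infty$, and with non-decreasing processes $K$ and $K'$. Put
$$V:=\ah^{1/2}(Z-Z'),\qquad D:=\Fh^n(Y,Z)-\Fh^m(Y',Z').$$
Let $\Q\in\Pc$, and let $\eta>0$ be a constant such that $|Y-Y'|\le\eta$ $\Q$-a.s.\ and $|D|\le\eta+L|V|$ $ds\otimes d\Q$-a.e. Then, for every $t$,
\begin{equation}\label{key}
\E_t^\Q\Big[\int_t^T|V_s|^2ds+4\eta\,(K'_T-K'_t)\Big]\le C_0\eta^2+12\eta\,\E_t^\Q[K_T-K_t],
\end{equation}
where $C_0:=8+12T+36L^2T$.
\end{Lemma}

\begin{proof}
The process $X:=Y-Y'+2\eta$ satisfies $\eta\le X\le3\eta$, $X_T=2\eta$ and
$$dX_s=-D_s\,ds+V_s\cdot dW_s-dK_s+dK'_s.$$
Apply It\^o's formula to $X^2$ on $(t,T]$, and discard the non-negative terms $X_t^2$ and $\sum(\Delta X_s)^2$. The stochastic integral is a martingale because $X$ is bounded. Hence
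$$\E_t^\Q\Big[\int_t^T|V_s|^2ds+2\int_t^TX_{s-}\,dK'_s\Big]\le4\eta^2+2\,\E_t^\Q\Big[\int_t^TX_sD_s\,ds+\int_t^TX_{s-}\,dK_s\Big].$$
Use $X\ge\eta$ on the left. On the right, use $X\le3\eta$ and
$$2XD\le6\eta(\eta+L|V|)\le(6+18L^2)\eta^2+\tfrac12|V|^2.$$
Moving the term $\frac12|V|^2$ to the left and multiplying by $2$ gives \eqref{key}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of existence in Theorem \ref{th.main}]
(i) \emph{Convergence of $Y^n$.} By Proposition \ref{prop.Y}, $\sup_t|Y^m_t-Y^n_t|\le\eps_n$ q.s.\ for $m\ge n$, and $\eps_n\to0$. Let $Y=Y^\infty$ be the pointwise limit of $Y^n$ where it exists, and $0$ elsewhere. Then $Y$ is $\mathbb F^+$-progressively measurable and $\sup_t|Y_t-Y_t^n|\le\eps_n$ q.s. Hence $Y\in\DD$ and $Y_T=\xi$ q.s.

Put $\eta_n:=\frac1n+\eps_n+\rho(\eps_n)+2\rho(1/n)$, so that $0<\eta_n\to0$. Compare $F^n$ and $F^m$ with $F$ by Lemma \ref{lem.approx}. For $n\le m\le\infty$ and all $z,z'$, this gives
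\begin{equation}\label{close}
|Y^n-Y^m|\le\eta_n,\qquad|\Fh^n(Y^n,z)-\Fh^m(Y^m,z')|\le\eta_n+L|\ah^{1/2}(z-z')|.
\end{equation}
Thus Lemma \ref{lem.key} applies to the indices $(n,m)$ with $\eta=\eta_n$, under every measure in $\Pc$.

\medskip
(ii) \emph{Convergence of $Z^n$.} Inequality \eqref{key} for the indices $(1,n)$ and $t=0$ gives
$$\sup_{\Q\in\Pc}\E^\Q[K^n_T]\le M:=\tfrac14C_0\eta_1+3\sup_{\Q\in\Pc}\E^\Q[K^1_T],$$
and $M$ is finite by \eqref{K2}. The same inequality for the indices $(n,m)$ now gives
$$\|Z^n-Z^m\|^2_{\HH}\le C_0\eta_n^2+12M\eta_n,\qquad n\le m<\infty.$$
So $(Z^n)$ is a Cauchy sequence. A subsequence whose increments have summable norms converges $ds\otimes d\P$-a.e.\ for every $\P\in\Pc$. Let $Z$ be its pointwise limit, set to $0$ where there is none. Then $Z$ is $\mathbb F^+$-progressively measurable, and $Z^n\to Z$ in $\HH$ by Fatou's lemma.

\medskip
(iii) \emph{The limit is a solution.} Define $K^\P$ from $(Y,Z)$ and $F$ by \eqref{K}. By \eqref{close} with $m=\infty$ and It\^o's isometry, $K_t^{n,\P}\to K^\P_t$ in $L^2(\P)$ for each $t$. The c\`adl\`ag process $K^\P$ is therefore non-decreasing, and $(Y,Z)$ is a supersolution.

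We may thus use \eqref{key} for the indices $(n,\infty)$. For $\Q\in\Pc(t^+,\P)$, it gives
$$0\le\E_t^\Q\big[K^\Q_T-K^\Q_t\big]\le\tfrac14C_0\eta_n+3\,\E_t^\Q\big[K_T^{n,\Q}-K_t^{n,\Q}\big].$$
This holds $\Q$-a.s., and hence $\P$-a.s., since all the terms are $\Fc_t$-measurable. Take the essential infimum over $\Q$. By the minimum condition for $(Y^n,Z^n)$,
$$0\le\einf_{\Q\in\Pc(t^+,\P)}\E_t^\Q\big[K^\Q_T-K^\Q_t\big]\le\tfrac14C_0\eta_n\quad\P\text{-a.s.}$$
Letting $n\to\infty$ gives \eqref{min}.
\end{proof}

\begin{Remark}
The integrability of $\xi$ and $\Fh^0$ enters only through Theorem \ref{th.stz} and \eqref{K2}, which explains why no higher moment is needed. The proof also gives the rates $\sup_t|Y_t-Y_t^n|\le2Te^{\mu T}\rho(1/n)$ q.s.\ and $\|Z-Z^n\|_{\HH}^2\le C_0\eta_n^2+12M\eta_n$.
\end{Remark}

\end{document}
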